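# Semiclassical Response Theory for Interacting Many-Body Fermionic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a periodic-orbit expansion for the exact dynamical susceptibility of a trapped Fermi gas with two-body forces. The interaction is smooth, of positive type and of arbitrary strength on the mean-field scale. The dimension is at least two, and the temperature is of order $\hbar$ or $\hbar\log(1/\hbar)$. Under explicit conditions on the classical orbits, the response of the interacting Gibbs state equals that of the random-phase approximation up to much less than the contribution of one particle. The resulting formula consists of the linearized Vlasov response, a Weyl series, and a sum over periodic orbits dressed by their screening clouds. It also corrects the order and the amplitude of the orbit terms previously given for independent particles.

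## 1. Introduction

The link between linear response and classical motion has mostly been studied for independent fermions. Gaspard and Jain [1] wrote the susceptibility as a Weyl series plus a sum over periodic orbits, and left the inclusion of weak two-body forces as an open problem. Combescure and Robert [2] gave a mathematical version at temperatures of order $\hbar$. It is also without interaction, and the Fermi function is smoothed so that long orbits drop out. Related formulae have been applied to absorption in ballistic structures [3]. Interactions are usually included by assuming a mean-field theory, such as the linearized Vlasov equation [4] or a density functional with screened shell corrections [5].

On the many-body side, Hartree–Fock dynamics has been derived for nearly quasi-free initial states [6]. The random-phase approximation (RPA) has been justified for the homogeneous gas near its ground state [7]. To our knowledge, these results do not give the response function of the interacting Gibbs state. Periodic orbits also demand high accuracy. An isolated orbit changes the response of $N$ particles by an amount of order one, so the relative error must be $o(1/N)$.

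We reach this accuracy here, with no mean-field assumption, no smallness of the interaction and no smoothing of the Fermi function. Section 2 reduces the many-body susceptibility to the RPA, with an error controlled by two one-body traces. Section 3 shows that these traces nearly cancel, which gives Theorem 1. It then expands the RPA in periodic orbits, which gives the main result, Theorem 2.

## 2. Response Function and its Reduction to One-Body Dynamics

Consider spinless fermions in $\mathbb R^d$, $d\ge2$, with grand-canonical Hamiltonian
$$K=\sum_i\Big(\tfrac12p_i^2+V(x_i)-\mu\Big)+g\sum_{i<j}v(x_i-x_j),\qquad g=(2\pi\hbar)^d .\tag{1}$$
The particle number is of order $1/g$, so this is the mean-field scaling. The trap $V$ is a positive definite quadratic form plus a real Schwartz function. The interaction $v$ is an even Schwartz function with nonnegative Fourier transform. Hence
$$v(x-y)=\int e_k(x)e_k(y)\,d\nu(k),\qquad e_k(x)=\cos (k\cdot x)+\sin (k\cdot x),\tag{2}$$
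where $\nu\ge0$ has finite moments of all orders.

Angular brackets denote averages in $\rho=e^{-\beta K}/Z$. We write
$$T=1/\beta=\tau\hbar,\qquad 0<\tau_0\le\tau\le C\log(1/\hbar),\qquad \varepsilon^2=\beta g\le C\hbar .\tag{3}$$

Let $\mathcal S$ be the space of functions of $z=(x,p)$ that are bounded together with all derivatives. A symbol and its Weyl operator are denoted by the same letter. Put $Q(a)=\sum_ia_i$ and $\{a,b\}_\hbar=(i/\hbar)[a,b]$, whose classical limit is $\{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb$. For real $a,b\in\mathcal S$ the response function is
$$\chi(t)=\frac i\hbar\big\langle[e^{iKt/\hbar}Q(a)e^{-iKt/\hbar},Q(b)]\big\rangle .\tag{4}$$
For $a=b$ it equals $2i\chi''(t)$ in the notation of [1]. All statements about $\chi$ are uniform on bounded time intervals.

Constants $c,C$ are independent of $\hbar$ and $\tau$. An error $O(\cdot)$ may contain a fixed power of $1+\tau$, and is linear in finitely many seminorms of each symbol or test function involved. For $e_k$ these seminorms grow polynomially in $k$, so they can be integrated against $\nu$. For symbols, $O(\cdot)$ is meant in every seminorm.

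*The mean field.* For a measure $m$ on phase space, write $m[b]=\int b\,dm$ and $(v*m)(x)=m[v(x-\cdot)]$. The Thomas–Fermi equations are
$$h_0=\tfrac12p^2+V+v*m_0-\mu,\qquad dm_0=\mathbf 1(h_0<0)\,dz .\tag{5}$$
They have a unique solution. Indeed, $w^0_k=m_0[e_k]$ is the minimizer on $L^2(\nu)$ of the strictly convex functional $\frac12\|w\|^2+\int(\mu-\frac12p^2-V-\int w_ke_k\,d\nu)_+dz$. We assume that the Fermi surface $\Sigma=\{h_0=0\}$ is nonempty and that $\nabla h_0\ne0$ on it. The flow of $h_0$ is $\Phi^t$.

For $w\in L^2(\nu)$ set
$$h=h_0+u,\qquad u=\int(w_k-w^0_k)e_k\,d\nu-\tfrac12gv(0),\qquad \xi=\beta h,\qquad f=(1+e^{\xi})^{-1}.$$
The functional $\mathcal J(w)=\frac12\|w\|^2+gT\operatorname{tr}\log(1+e^{-\xi})$ has gradient $w_k-g\operatorname{tr}fe_k$, and its second term is convex. It therefore has a unique minimizer $w^*$, the Hartree field, and
$$\|w^*-w\|\le\|\nabla\mathcal J(w)\|\quad\text{for every }w.\tag{6}$$

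The sharp Weyl law [8] states that $g\operatorname{tr}\mathbf 1(h\le\lambda)b=\int_{h\le\lambda}b\,dz+O(\hbar)$, uniformly for small $\lambda$ and $u$. Averaging it over $\lambda$ gives $\|\nabla\mathcal J(w^0)\|\le CT$. So the Hartree potential satisfies $u=O(\hbar)$.

From now on $w=w^*$, except where a trial field is specified. Up to a constant,
$$K=K_0+K_1,\qquad K_0=Q(h),\qquad K_1=\frac g2\int X_k^2\,d\nu\ge0,\tag{7}$$
where $X(a)=Q(a)-\operatorname{tr}fa$ and $X_k=X(e_k)$.

We use the following facts of Weyl calculus [8].

- The class $\mathcal S$ is closed under operator products and under $\{\,,\}_\hbar$, which expands in even powers of $\hbar$.
- Operators in $\mathcal S$ are uniformly bounded on $L^2$ and on the domains of the powers of $h+C$. The $\ell$-fold bracket of $a\in\mathcal S$ with $h$ is bounded relative to $(h+C)^{\ell/2}$.
- For $\zeta\in C_c^\infty$, the symbol of $\zeta(h)$ is $\zeta(h_0)+O(\hbar)$ in the Schwartz class.
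- The operator $e^{ith/\hbar}ae^{-ith/\hbar}$ is $O(e^{C|t|})$ in $\mathcal S$ and equals $a\circ\Phi^t+O(\hbar e^{C|t|})$.

The last statement is Egorov's theorem with exponential bounds (compare [9]). For our potentials it follows by commuting the Heisenberg equation with $x/\hbar$ and $p/\hbar$, using $\|[e^{ik\cdot x},B]\|\le\|[k\cdot x,B]\|$, and applying Gronwall's lemma, Beals's theorem and Duhamel's formula.

*A bound on loops.* Let $E_j=\mathbf 1(j\le\xi<j+1)$. For every $\ell$,
$$\operatorname{rank}E_j\le C\varepsilon^{-2}(1+|j|)^d,\qquad \|E_iaE_j\|\le C_\ell\frac{(1+|j|)^{\ell/2}}{(1+|i-j|)^{\ell}} .\tag{8}$$
The first bound follows from the sharp Weyl law when $|j|T\le c$. Otherwise it follows by comparison with an oscillator. The second follows by iterating $\|E_iBE_j\|\le(|i-j|-1)^{-1}\|E_i[\xi,B]E_j\|$, valid for $|i-j|\ge2$, since $[\xi,B]=-i\tau^{-1}\{h,B\}_\hbar$.

Put $F_\alpha=e^{-\alpha\xi}/(1+e^{-\xi})$ for $0\le\alpha\le1$. If $1\le\sum\alpha_j\le n-1$, then
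$$|\operatorname{tr}F_{\alpha_1}a_1\cdots F_{\alpha_n}a_n|\le C\varepsilon^{-2}.\tag{9}$$
To prove this, insert $E_{j_1},\dots,E_{j_n}$ and let $J=\max|j_l|$. If consecutive indices differ by at most $J/2n$, they all have one sign and modulus at least $J/2$. The factors $F_\alpha$ then give $Ce^{-J/2}$. Otherwise one block is at most $C_\ell J^{-\ell/2}$ by (8). The sum over indices therefore converges.

The same argument shows that replacing each $a_j$ by $\zeta(h)a_j\zeta(h)$, with $\zeta=1$ near $0$, changes the trace by $O(\hbar^\infty)$. It also bounds the positive semidefinite form
$$\Pi(a,b)=\int_0^1\operatorname{tr}aF_{1-\theta}bF_\theta\,d\theta$$
by $C\varepsilon^{-2}$. This bound persists when $\xi$ is replaced by $\xi-\kappa a$, $|\kappa|\le2$, because (8) does.

*Fluctuations in the interacting state.* Let $Z_0=\operatorname{Tr}e^{-\beta K_0}$. By (9), the mean of $\beta K_1$ in the Gibbs state of $K_0$ is bounded. The Peierls–Bogoliubov inequality gives $Z\ge cZ_0$.

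Since $K_1\ge0$, the probability of having $N$ particles obeys, for any $s>0$,
$$\mathbb P(N)\le Ce^{-\beta sN}\,\frac{\operatorname{Tr}e^{-\beta Q(h-s)}}{Z_0}\le C\exp\big[-\beta sN+C\beta s(1+s)^d/g\big].$$
Taking $s=c(gN)^{1/d}$ gives
$$\mathbb P(N)\le C\exp[-c\beta N(gN)^{1/d}]\qquad (gN\ge C_0).\tag{10}$$
The Peierls–Bogoliubov inequality for the perturbation $\frac12\beta Q(h+C)$, followed by $K_1\ge0$, also gives
$$\langle Q(h+C)\rangle\le C/g.\tag{11}$$

Let $X=X(a)$, with $a$ real and in a bounded subset of $\mathcal S$. We claim that
$$\langle e^{\lambda X}\rangle\le Ce^{C\lambda^2/\varepsilon^2},\qquad|\lambda|\le1 .\tag{12}$$
Moments have been controlled by perturbed partition functions and double commutators in [10]. We use that idea through a similarity transformation.

By (10), only sectors with $gN\le C_0$ need be considered. In such a sector, $U(s)=e^{s\lambda X}e^{-s\beta K}$ solves $U'=-BU$, where
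$$B(s)=\beta e^{s\lambda X}Ke^{-s\lambda X}-\lambda X .$$
Conjugation by $e^{\kappa X}$ maps $Q(b)$ to $Q(e^{\kappa a}be^{-\kappa a})$. Since $[a,h]$ is anti-Hermitian, Taylor's formula gives
$$\operatorname{Re}\,e^{\kappa a}he^{-\kappa a}\ge h-C\kappa^2\hbar^2(h+C).$$
Also $e^{\kappa X}X_ke^{-\kappa X}=A_1+iA_2$, with $A_1,A_2$ Hermitian and $\|A_2\|\le C|\kappa|\hbar N(1+|k|)^C$. The real part of its square is at least $-A_2^2$. Hence, for $0\le s\le1$,
$$\operatorname{Re}B(s)\ge D:=Q\big(\xi-C\lambda^2T(h+C)\big)-\lambda X-C\lambda^2\varepsilon^{-2}.$$

Apply the resulting energy estimate on the $n$-th exterior power of the sector. It shows that the product of the $n$ largest singular values of $U(1)$ is at most that of $e^{-D}$. Weyl's majorization lemma [11] then gives $\operatorname{Tr}|U(1)|\le\operatorname{Tr}e^{-D}$. Summing over sectors and using the convexity of $\log\operatorname{Tr}\exp$,
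$$\frac{\operatorname{Tr}e^{-D}}{Z_0}\le e^{C\lambda^2/\varepsilon^2}\Big(\frac{\operatorname{Tr}e^{-Q(\xi)+2\lambda X}}{Z_0}\Big)^{1/2}\Big(\frac{\operatorname{Tr}e^{-Q(\xi-2C\lambda^2T(h+C))}}{Z_0}\Big)^{1/2}.$$
The logarithm of the first ratio vanishes with its derivative at $\lambda=0$. Its second derivative is $4\Pi(a,a)$ evaluated at $\xi-2\lambda a$, which is at most $C\varepsilon^{-2}$. The logarithm of the second ratio is at most $C\lambda^2T/g=C\lambda^2\varepsilon^{-2}$. This proves (12).

Put $Y_k=\varepsilon X_k$. From (10) and (12), for $q\ge2$,
$$\langle|\varepsilon X(a)|^q\rangle^{1/q}=O\Big(\min\{\sqrt q+\varepsilon q,\ g^{-1}q^{d/(d+1)}\}\Big).\tag{13}$$
Let $\omega_k(\alpha)$ be the Schatten norm of index $1/\alpha$ of $Y_k\rho^\alpha$. The Araki–Lieb–Thirring inequality [11] bounds it by $\langle|Y_k|^q\rangle^{1/q}$ with $q=\max(2,1/\alpha)$. Using the first bound in (13) for $\alpha>g^{d+1}$ and the second below that value, we get
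$$\int_0^1\omega_k(\alpha)\,d\alpha=O\big(1+\varepsilon\log(1/\hbar)\big)=O(1).\tag{14}$$

*The one-body density matrix.* Let $\Gamma$ be the one-body density matrix of $\rho$. We need $\langle X(a)\rangle=\operatorname{tr}a(\Gamma-f)$ to be far smaller than the fluctuation $1/\varepsilon$.

Write $A(\theta)=\rho^{-\theta}A\rho^\theta$, and let $c_\psi$ annihilate the state $\psi$. For a list $\mathbf y$ of points $y_j=(k_j,\theta_j)$ with distinct $\theta_j\in(0,1)$, define the time-ordered averages
$$M(\mathbf y)=\Big\langle\mathrm T\prod_jY_{k_j}(\theta_j)\Big\rangle,\qquad(\psi,\mathcal G(\mathbf y;\theta)\psi')=\Big\langle\mathrm T\prod_jY_{k_j}(\theta_j)\,c_\psi(\theta)c^*_{\psi'}(0)\Big\rangle .$$
These traces contain only positive powers of $\rho$, and $\mathcal G(\emptyset;1^-)=\Gamma$. Let $G(\theta)=F_\theta$ on $(0,1)$, extended by $G(\theta-1)=-G(\theta)$. At a jump, $G$ and $\mathcal G$ denote the mean of their one-sided limits.

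We have $[c_\psi,Y_k]=\varepsilon c_{e_k\psi}$ and
$$[\beta K,c_\psi]=-c_{\xi\psi}-\frac\varepsilon2\int(Y_kc_{e_k\psi}+c_{e_k\psi}Y_k)\,d\nu .$$
These identities give a first-order equation in $\theta$ for $\mathcal G$, with a jump $\varepsilon e_{k_j}\mathcal G(\mathbf y\setminus y_j;\theta_j)$ at $\theta_j$. The anticommutation relations give $\mathcal G(\mathbf y;0^+)+\mathcal G(\mathbf y;1^-)=M(\mathbf y)$. The differentiation is legitimate for eigenfunctions $\psi$ of $h$, because $Y_k$ is bounded in each sector and (10) controls the sum over sectors. The solution is
$$\begin{aligned}\mathcal G(\mathbf y;\theta)={}&G(\theta)M(\mathbf y)+\varepsilon\sum_jG(\theta-\theta_j)e_{k_j}\mathcal G(\mathbf y\setminus y_j;\theta_j)\\&-\varepsilon\int_0^1d\theta'\int d\nu(k)\,G(\theta-\theta')e_k\,\mathcal G\big(\mathbf y\cup(k,\theta');\theta'\big).\end{aligned}\tag{15}$$

Hölder's inequality bounds $|M|$ and $\|\mathcal G\|$ by $\prod_j\omega_{k_j}(\alpha_j)$, where $\alpha_j$ is the distance from $\theta_j$ down to the next insertion. When $\theta=\theta_j$ this applies to the limit from above, and the other limit differs by the jump. For each ordering of the times, the gaps $\alpha_j$ are independent integration variables. By (14), all time integrals of $|M|$ and $\|\mathcal G\|$ are therefore $O(1)$.

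Now iterate (15), starting from the empty list. Each step either stops, or creates a point with a minus sign, or removes an earlier point. Since $\|G\|\le1$, we obtain for every $\ell$, in operator norm,
$$\Gamma-f=\sum_{n=1}^{\ell-1}\varepsilon^n\int G(1-\theta_1)e_{k_1}G(\theta_1-\theta_2)\cdots e_{k_n}G(\theta_n)\,d\Omega_n+O(\varepsilon^\ell).\tag{16}$$
Here
$$d\Omega_n=\sum_\pi(-1)^{n-|\pi|}\prod_{\{i,j\}\in\pi}\delta(y_i,y_j)\;M(\text{unpaired points})\prod_jd\theta_j\,d\nu(k_j),$$
where $\pi$ runs over partial pairings of $\{1,\dots,n\}$ and $\delta$ is the identity kernel for $d\theta\,d\nu$. The measure $\Omega_n$ is symmetric in its $n$ points. Its total variation is $O(1)$, also with polynomial weights in the $k_j$. At paired points the integrand is a mean of one-sided limits, so bounds proved for distinct times apply there too.

To take the trace of (16) against $a$, use the projection $P=\mathbf 1(h\le\hbar^{-2d-2})$.

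- The rank of $P$ is at most a fixed power of $1/\hbar$. For $\ell$ large, the remainder therefore contributes $O(\hbar)$ to the trace against $aP$.
- Against $a(1-P)$ we estimate the other terms of (16) separately. By (11) and Cauchy–Schwarz, $\Gamma$ contributes $O(\hbar^{d+1}/g)=O(\hbar)$, and so does $f$.
- Each product in (16) contains a factor $\pm F_\alpha$ with $\alpha\ge1/(n+1)$. After multiplication by $h+C$ it has trace norm $O(1/g)$, so it also contributes $O(\hbar)$ against $a(1-P)$.

Thus (16) holds under the trace against $a$ with error $O(\hbar)$. Because $\Omega_n$ is symmetric, its $n$-th term involves only the symmetrized loop $\Lambda_{n+1}$, where
$$\Lambda_n=\sum_{\text{cyclic orders}}\operatorname{tr}G(\theta_n-\theta_1)a_1G(\theta_1-\theta_2)a_2\cdots G(\theta_{n-1}-\theta_n)a_n .\tag{17}$$
The sum runs over the $(n-1)!$ cyclic orders of the pairs $(a_j,\theta_j)$. The fractional parts of the arguments of $G$ add up to an integer in $[1,n-1]$, so (9) gives $\Lambda_n=O(\varepsilon^{-2})$.

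Let $\eta\in[\hbar,1]$ be any number such that, uniformly in distinct times,
$$\Lambda_3,\ \Lambda_4=O(\eta\,\varepsilon^{-2}).\tag{18}$$
The value $\eta=1$ is always allowed. In the trace of (16), the terms $n=2,3$ are $O(\eta)$ and the terms $n\ge4$ are $O(\varepsilon^2)$. Writing out the term $n=1$, we find
$$\langle X(a)\rangle+\varepsilon^2\int\Pi(a,e_k)\langle X_k\rangle\,d\nu(k)=O(\eta).\tag{19}$$
Take $a=e_l$, multiply by $\langle X_l\rangle$ and integrate. Positivity of $\Pi$ gives $\|\langle X_\cdot\rangle\|_{L^2(\nu)}=O(\eta)$, whatever the size of $v$. Substituting back,
$$\langle X(a)\rangle=O(\eta).\tag{20}$$

*Real-time evolution.* Put $m[b]=g\operatorname{tr}fb$ and define
$$\mathcal La=\{h,a\}_\hbar+\int e_k\,m[\{e_k,a\}_\hbar]\,d\nu,\qquad\chi_{\rm RPA}(t)=\operatorname{tr}f\{e^{t\mathcal L}a,b\}_\hbar .\tag{21}$$
The operator $\mathcal L$ is the adjoint generator of the linearized Hartree equation, so $\chi_{\rm RPA}$ is the usual RPA response. Every seminorm of the second term of $\mathcal La$ is bounded by one fixed seminorm of $a$. Egorov's theorem and Volterra iteration therefore show that $a_t=e^{t\mathcal L}a$ is $O(1)$ in $\mathcal S$ for bounded $t$.

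From (7) we have the exact identity $(i/\hbar)[K,X(a)]=X(\mathcal La)+R(a)$, where
$$R(a)=\frac g2\int\Big(X_kX(\{e_k,a\}_\hbar)+X(\{e_k,a\}_\hbar)X_k\Big)d\nu .$$
Denoting real-time evolution under $K$ by a superscript, it follows that
$$X(a)^t=X(a_t)+\int_0^tR(a_{t-s})^s\,ds .\tag{22}$$

For two fluctuation operators $X,X'$,
$$\langle X'X^2X'\rangle=\operatorname{Re}\langle X^2X'^2\rangle-\tfrac12\langle[X',[X',X^2]]\rangle=O(\varepsilon^{-4}).$$
Here we used (13), together with the facts that $[X',X]$ is $\hbar$ times a one-body operator, that $[X',[X',X]]$ is $\hbar^2$ times one, and that $\hbar/g\le C\varepsilon^{-2}$. Hence $\langle R(a)^2\rangle^{1/2}=O(g\varepsilon^{-2})=O(\hbar)$.

As in the memory-function method [12], we apply the equation of motion to both observables. By (22) and stationarity,
$$\chi(t)=\chi_{\rm RPA}(t)+\langle X(\{a_t,b\}_\hbar)\rangle+\frac i\hbar\int_0^t\langle[R(a_{t-s}),X(b)^{-s}]\rangle\,ds .$$
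Insert (22) for $X(b)^{-s}$. The part containing two factors $R$ is $O(\hbar^2/\hbar)$ by Cauchy–Schwarz. In the other part, the Leibniz rule turns $(i/\hbar)[R,X(b_{-s})]$ into integrals of products $gX(a')Q(b')$, in either order, with $a',b'$ in $\mathcal S$. Their averages are
$$m[b']\langle X(a')\rangle+g\langle X(a')X(b')\rangle=O(\eta)+O(\hbar),$$
by (20) and (13). We have shown that
$$\chi(t)=\chi_{\rm RPA}(t)+O(\eta).\tag{23}$$
Both $\chi_{\rm RPA}$ and $\eta$ are one-body quantities, and we now evaluate them.

## 3. Semiclassical Expressions of the Screened Response

Let $\gamma$ run over the periodic orbits on $\Sigma$, repetitions included. Denote the period by $t_\gamma$, the primitive period by $t_\gamma^\#$ and the linearized Poincaré map by $P_\gamma$. Let $\delta_\gamma$ be the normalized time average over $\gamma$. Let $\Theta_\gamma=S_\gamma/\hbar-\frac\pi2\,\mathrm{ind}_\gamma$, where $S_\gamma$ is the action and $\mathrm{ind}_\gamma$ the Maslov index. The orbit is nondegenerate if $\det(1-P_\gamma)\ne0$, and we then put
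$$A_\gamma=\frac{t^\#_\gamma}{|\det(1-P_\gamma)|^{1/2}},\qquad n_\gamma=\frac{\tau A_\gamma\sin\Theta_\gamma}{\sinh(\pi\tau t_\gamma)} .\tag{24}$$

Fix $t_*>0$ such that all periods near $\Sigma$ exceed $4t_*$, and define the recurrence volume
$$\mathcal R(r,L)=\operatorname{vol}\{(z,t):\ t_*\le t\le L,\ \ |h_0(z)|+|\Phi^tz-z|\le r\}.$$
We distinguish three situations.

**(A)** All periodic orbits on $\Sigma$ are nondegenerate, and $\tau=\sigma\log(1/\hbar)$ for any fixed $\sigma>0$.

**(B)** All periodic orbits on $\Sigma$ are nondegenerate, and for all $r,L$,
$$\sum_{t_\gamma\le L}A_\gamma\le Ce^{CL},\qquad\mathcal R(r,L)\le Ce^{CL}r^{2d}.$$
The number $\tau$ is fixed and exceeds a threshold $\tau_*$ depending only on $V,v,\mu$.

**(C)** The periodic points have Liouville measure zero in $\Sigma$, and $\tau>0$ is fixed and arbitrary.

The recurrence condition in (B) is modelled on the estimate known for Anosov flows [13].

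*Bounded times.* Take $\zeta\in C_c^\infty$ with small support and equal to $1$ near $0$, and set
$$I_b(\varphi)=\int\varphi(t)\operatorname{tr}\big(\zeta(h)e^{ith/\hbar}b\big)\,dt .$$
With the convention $F(\xi)=\int\hat F(s)e^{is\xi}ds$, the trace of $\zeta(h)F(\xi)b$ is $I_b(\varphi)$ for $\varphi(t)=\tau\hat F(\tau t)$. The Fermi function has $\hat f(s)=i/(2\sinh\pi s)$ for $s\ne0$. We split it as $f=f_{\rm short}+f_{\rm long}$, using an even cutoff in $t$ that equals $1$ on $[-t_*,t_*]$ and is supported in $(-2t_*,2t_*)$.

We use three standard results [8,14]. First, if $\varphi$ is supported in $(-2t_*,2t_*)$ and $u=O(\hbar)$, then
$$I_b(\varphi)=(2\pi\hbar)^{1-d}\Big(\varphi(0)\int b\,\delta(h_0)\,dz+O(\hbar)\Big).\tag{25}$$

Second, the short-time part has a complete Weyl series:
$$g\operatorname{tr}f_{\rm short}\,b=\sum_{0\le2j\le d}\hbar^{2j}W_j(u)[b]+O(\hbar^{d+1}),\qquad W_0(u)[b]=\int_{h_0+u<0}b\,dz .\tag{26}$$
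Each $W_j$ is a finite sum of terms $\tau^{2i}\partial_\lambda^l\int_{h_0+u<\lambda}qb\,dz\,|_{\lambda=0}$, with $q$ a polynomial in derivatives of $h_0+u$. In particular it is smooth in $u$.

Third, suppose the orbits are nondegenerate, $u=O(\hbar^2)$, and $\varphi$ is supported in $t_*\le|t|\le L$ with $L$ fixed. Gutzwiller's formula gives
$$I_b(\varphi)=\sum_\gamma A_\gamma\,\delta_\gamma[b]\big(\varphi(-t_\gamma)e^{i\Theta_\gamma}+\varphi(t_\gamma)e^{-i\Theta_\gamma}\big)+O(\hbar).\tag{27}$$
These stationary-phase expansions are uniform for small $u$. In (27) the orbits of $h_0+u$ continue those of $h_0$, and their phases differ by $O(u/\hbar)=O(\hbar)$.

*Long times.* Let $\varphi$ now be supported in $|t|\ge t_*$, and suppose it is $O(e^{-\tau|t|/2})$ together with sufficiently many derivatives.

In case (A), the trace in $I_b$ is $O(1/g)$. Times beyond $L=2(d+1)/\sigma$ therefore contribute $O(\hbar)$, and (27) holds with the sum cut at that period.

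For the other cases we use coherent states $\psi_z$, as in [14], and $\operatorname{tr}B=g^{-1}\int(\psi_z,B\psi_z)\,dz$. Call a vector localized at $z$ if it stays bounded under every monomial in $(\hat z-z)/\sqrt\hbar$, where $\hat z$ denotes the position and momentum operators. We need three properties.

- Vectors localized at $z$ and $z'$ have overlap at most $C_\ell(1+|z-z'|/\sqrt\hbar)^{-\ell}$.
- The vector $\zeta(h)b\psi_z$ is localized at $z$ with rapidly decreasing constants. The vectors $\hbar^{-j/2}(h-h_0(z))^j\psi_z$ are localized at $z$ with polynomially growing constants.
- The propagator $e^{-ith/\hbar}$ moves localization from $z$ to $\Phi^tz$ and multiplies the constants by $Ce^{C|t|}$.

For the last property, pass to the moving frame on the scale $\sqrt\hbar$. The generator becomes $-\frac12\Delta_y+U_t(y)$, where $|\nabla U_t|\le C(1+|y|)$ and higher derivatives are bounded. Gronwall's lemma then applies to the monomials in $y$ and $\partial_y$.

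Expand powers of $h_0(z)=h+(h_0(z)-h)$, and remove each factor $h$ by a partial integration in $t$. This gives rapid decay in $h_0(z)/\sqrt\hbar$ as well. For a test function $\varphi_L$ supported in $t_*\le|t|\le L$, we obtain
$$I_b(\varphi_L)=O\Big(\frac{e^{CL}}g\int_0^\infty\mathcal R(s\sqrt\hbar,L)\,(1+s)^{-2d-2}\,ds\Big).\tag{28}$$

In case (B) this is $O(e^{CL})$. Cutting $\varphi$ into unit windows, the contributions are bounded by a convergent series independent of $\hbar$ once $\tau_*$ is large. By dominated convergence, (27) holds with the full, absolutely convergent sum and error $o(1)$.

In case (C), $\mathcal R(r,L)=o(r^2)$ as $r\to0$. Indeed, each trajectory spends a time $O(r)$ within distance $r$ of its starting point, and the points that return at all fill a volume $o(r)$ of the layer $|h_0|\le r$. Each window therefore contributes $o(\hbar^{1-d})$. By (8), the window at time $L$ is also $O(e^{-\tau L/2}\hbar^{1-d})$. Hence $I_b(\varphi)=o(\hbar^{1-d})$.

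Two consequences follow. In cases (A) and (B), for any field with $u=O(\hbar^2)$,
$$g\operatorname{tr}fb=\sum_{0\le2j\le d}\hbar^{2j}W_j(u)[b]+g\sum_\gamma n_\gamma\delta_\gamma[b]+O(g\,r_\hbar).\tag{29}$$
In case (A), $r_\hbar=\hbar$ and the sum runs over $t_\gamma\le1/(\pi\sigma)$, since each longer orbit has $n_\gamma=O(\hbar)$. In case (B), $\hbar\le r_\hbar=o(1)$ and the sum runs over all orbits. We keep this convention below. Applying (29) to the trial field $w^0$ and using (6), we see that the Hartree potential itself satisfies $u=O(\hbar^2)$.

Next, let $F$ be holomorphic and bounded by $(1+|\xi|)^{-\ell}$ in $|\operatorname{Im}\xi|\le\frac12$, with $\ell$ large. By (8), inserting $\zeta(h)$ costs a negligible error. Then (25) and the long-time estimates give
$$\varepsilon^2\operatorname{tr}F(\xi)b=\int F\,d\xi\int b\,\delta(h_0)\,dz+O(\eta_0),\tag{30}$$
with $\eta_0=\hbar$ in cases (A) and (B), and $\hbar\le\eta_0=o(1)$ in case (C).

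*Cancellation of loops.* The cancellation of symmetrized loops with three or more vertices is known for the Luttinger model, and for homogeneous gases at small momentum transfer [15]. We need a version with error bounds for a general classical flow.

Take $n=3$ or $4$ and one term of (17). Up to a sign it has the form (9), with all $\alpha_j\in(0,1)$. Replace each $a_j$ by $b_j=\zeta(h)a_j\zeta(h)$, and consider
$$\frac{\prod_{j\le n}F_{\alpha_j}(\xi_j)}{\prod_{j<n}\big(9+(\xi_j-\xi_{j+1})^2\big)^\ell}=\int_{\mathbb R^{n-1}}F^{\mathbf t}(\xi_1)\prod_{j<n}e^{it_j(\xi_j-\xi_{j+1})}\,d\mathbf t ,$$
which defines $F^{\mathbf t}$. The left side is holomorphic for $|\operatorname{Im}\xi_j|\le1$. By the alternative used to prove (9), it is at most $C(1+\max|\xi_j|)^{-2\ell}$ there, uniformly in the $\alpha_j$. Shifting contours gives
$$|F^{\mathbf t}(\xi_1)|\le Ce^{-|\mathbf t|/2n}(1+|\xi_1|)^{-\ell},\qquad|\operatorname{Im}\xi_1|\le\tfrac12 .$$

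With $b_j(t)=e^{it\xi}b_je^{-it\xi}$, evaluation in an eigenbasis of $\xi$ shows that the loop equals
$$\int d\mathbf t\ \operatorname{tr}F^{\mathbf t}(\xi)\prod_{j<n}\big[(9-\partial_{t_j}^2)^\ell b_j(t_j)\big]\;b_n .$$
Multiply by $\varepsilon^2$, and apply (30) and Egorov's theorem. The error at a given $\mathbf t$ is
$$O\big(e^{-|\mathbf t|/2n}\min\{1,\ \eta_0e^{C|\mathbf t|/\tau}\}\big),$$
where the bound $1$ comes from (8) and operator norms. Its integral is $O(\hbar)$ in cases (A) and (B), after increasing $\tau_*$ if necessary. It is $o(1)$ in case (C).

In the main term, move the derivatives back onto $F^{\mathbf t}$ and use $\hat F_\alpha(s)=1/[2\sin\pi(\alpha+is)]$. The antiperiodicity of the sine absorbs the signs in $G$. The main term becomes
$$2\pi\int d\mathbf t\ \Big[\int\prod_{j=1}^na_j(\Phi^{t_j/\tau}z)\,\delta(h_0)\,dz\Big]\ \prod_{j=1}^n\frac1{2\sin\pi(\vartheta_{j-1}-\vartheta_j)},\tag{31}$$
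where $\vartheta_j=\theta_j-it_j$, $t_n=0$ and $\vartheta_0=\vartheta_n$.

The bracket in (31) does not depend on the cyclic order. Fix the order of $n-1\ge2$ of the points, and insert the remaining point $\vartheta$ between neighbours $\vartheta',\vartheta''$. Up to a constant, this multiplies the last product by
$$\frac{\sin\pi(\vartheta'-\vartheta'')}{\sin\pi(\vartheta'-\vartheta)\,\sin\pi(\vartheta-\vartheta'')}=\cot\pi(\vartheta'-\vartheta)-\cot\pi(\vartheta''-\vartheta).$$
The sum over insertions telescopes to zero. So (18) holds with $\eta=\hbar$ in cases (A) and (B), and with $\eta=o(1)$ in case (C). Combined with (23), this proves the first result.

**Theorem 1.** *For the system (1), with $\nabla h_0\neq0$ on $\Sigma$, and uniformly for bounded $t$,*
$$\chi(t)-\chi_{\rm RPA}(t)=\begin{cases}O(1)&\text{for any classical dynamics},\\ o(1)&\text{in case (C)},\\ O(\hbar)&\text{in cases (A) and (B)}.\end{cases}\tag{32}$$

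For comparison, $\chi$ itself is of order $\hbar^{-d}$.

*Self-consistency.* Assume (A) or (B). The derivative of $W_0(u)[b]$ at $u=0$ is $-\int ub\,\delta(h_0)\,dz$. Let $\Pi_0$ be the nonnegative operator on $L^2(\nu)$ with kernel $\int e_ke_l\,\delta(h_0)\,dz$. Take the trial field
$$w=w^0+\sum_{j=2}^d\hbar^jw^{(j)}+g\sum_\gamma n_\gamma w^\gamma ,$$
and compute $\nabla\mathcal J(w)$ from (29) by Taylor expansion.

At order $\hbar^j$, the gradient vanishes if $(1+\Pi_0)w^{(j)}$ equals an expression in the lower coefficients. The orbit terms vanish if $[(1+\Pi_0)w^\gamma]_k=\delta_\gamma[e_k]$. These equations have unique solutions, and $w^\gamma$ is bounded uniformly in $\gamma$. Products of an orbit term with any other correction are $O(g\hbar^2)$.

Thus $\nabla\mathcal J(w)=O(gr_\hbar)$, and (6) gives $w^*=w+O(gr_\hbar)$. Substitution in (29) yields
$$m[b]=m_0[b]+\sum_{j=2}^d\hbar^jm^{(j)}[b]+g\sum_\gamma n_\gamma m_\gamma[b]+O(gr_\hbar).\tag{33}$$
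The $m^{(j)}$ are compactly supported distributions, polynomial in $\tau^2$. The measure $m_\gamma$ is the unique solution of
$$m_\gamma=\delta_\gamma-(v*m_\gamma)\,\delta(h_0)\,dz .\tag{34}$$
It describes one particle spread along $\gamma$, together with its screening cloud on the Fermi surface.

For a compactly supported measure $m'$, define the classical operator
$$\mathcal V[m']a=\{v*m',a\}+\int e_k\,m'[\{e_k,a\}]\,d\nu ,$$
and let $\mathcal L_0=\{\frac12p^2+V,\cdot\}+\mathcal V[m_0]$. This is the adjoint generator of the linearized Vlasov equation. Since $u=v*(m-m_0)-\frac12gv(0)$, inserting (33) in (21) gives
$$\mathcal L=\mathcal L_0+\sum_{j=2}^d\hbar^j\mathcal L^{(j)}+g\sum_\gamma n_\gamma\mathcal V[m_\gamma]+O(gr_\hbar).\tag{35}$$

All corrections in (35) act continuously on $\mathcal S$, because the quantum corrections to $\{h_0,\cdot\}$ involve only derivatives of $h_0$ of order three or more. The groups $e^{t\mathcal L}$ and $e^{t\mathcal L_0}$ act continuously on $\mathcal S$, uniformly for bounded $t$. Finitely many iterations of Duhamel's formula therefore expand $e^{t\mathcal L}a$ up to $O(gr_\hbar)$. We insert this expansion and (33) in $g\chi_{\rm RPA}=m[\{e^{t\mathcal L}a,b\}_\hbar]$, and apply Theorem 1.

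**Theorem 2.** *In cases (A) and (B), uniformly for bounded $t$, the exact response function (4) satisfies*
$$\boxed{\ \chi(t)=\frac{m_0[\{e^{t\mathcal L_0}a,b\}]+\sum_{j=2}^d\hbar^jc_j(t)}{(2\pi\hbar)^d}+\sum_\gamma\frac{\tau\,t_\gamma^\#\,\sin\Theta_\gamma}{\sinh(\pi\tau t_\gamma)\,|\det(1-P_\gamma)|^{1/2}}\;\chi_\gamma(t)+\mathcal E\ }\tag{36}$$
*with the classical amplitudes*
$$\chi_\gamma(t)=m_\gamma[\{e^{t\mathcal L_0}a,b\}]+\int_0^tm_0\big[\{e^{(t-s)\mathcal L_0}\,\mathcal V[m_\gamma]\,e^{s\mathcal L_0}a,\ b\}\big]\,ds .\tag{37}$$
*The Weyl coefficients $c_j$ are polynomials in $\tau^2$ and are otherwise independent of $\hbar$. In case (A), the sum runs over $t_\gamma\le1/(\pi\sigma)$ and $|\mathcal E|\le C\hbar\log^C(1/\hbar)$. In case (B), it runs over all orbits, converges absolutely, and $\mathcal E\to0$.*

The leading term of (36) is the Vlasov response, which contains the collective modes. Each periodic orbit acts as a ring of $n_\gamma$ additional particles. The first term of (37) is the direct response of the screened ring. The second is the change that the ring causes in the collective motion of the rest of the gas.

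In case (A), an orbit has weight of order $\hbar^{\pi\sigma t_\gamma}\log(1/\hbar)$. This exceeds the error bound whenever $t_\gamma<1/(\pi\sigma)$, so any prescribed finite set of orbits is resolved by taking $\sigma$ small. The formula passes to the frequency domain on integrating against any window with compact support in time.

For $v=0$, the amplitude reduces to
$$\chi_\gamma(t)=\delta_\gamma[\{a\circ\Phi^t,b\}].\tag{38}$$
At $T\sim\hbar$ the orbit term is thus of order one, and it involves the linearized flow transverse to the orbit. By contrast, Eq. (47) of [1] has a term of order $1/\hbar$, built from the correlation of the observable along the orbit. A term of that order is also stated in Theorem 4.1 of [2]. At bounded times no such term is present.

The discrepancy with [1] comes from keeping only $n=1$ in the series (29) of that paper. Against the phase $e^{iS_\gamma/\hbar}$, the $n$-th term carries a factor $(-i\omega t_\gamma)^n/n!$, so all terms have the same order. Their sum is $e^{-i\omega t_\gamma}-1$, which vanishes at the harmonics of the orbit.

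The $f$-sum rule gives an independent check. For $a=b=q(x)$ one has exactly $\chi'(0)=\langle Q(|\nabla q|^2)\rangle$. By (20) and (33), its orbit terms are $n_\gamma m_\gamma[|\nabla q|^2]$. These are of order one and agree with the derivative of (37) at $t=0$.

## 4. Concluding Remarks

Periodic-orbit theory of the dynamical susceptibility holds for the interacting Gibbs state, with the orbits taken in the Thomas–Fermi potential and the amplitudes given by (37). Many-body corrections could have been as large as the orbit terms, and the loop cancellation removes them at that order.

The first line of (32) needs no assumption on the classical motion. Any shell effect much larger than the contribution of one particle, for instance from resonant tori or bifurcations, is therefore already contained in the RPA.

Case (A) needs only the usual nondegeneracy of orbits. The extra bounds in (B) are hypotheses, which we have not verified for any chaotic trap. They do hold when $h_0$ is a harmonic oscillator whose frequency ratios $\omega_i/\omega_j$ are Diophantine. In that case, at any time in $[t_*,L]$, all but one of the numbers $|e^{i\omega_jt}-1|$ exceed $cL^{-C}$, and both bounds follow with polynomial growth in $L$. For any admissible $v$, this $h_0$ is realized by taking $V$ to be the harmonic potential minus $v*m_0$.

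The method does not cover zero temperature, singular interactions such as the Coulomb force, or unbounded times. The last restriction means that frequency resolution is finite. One dimension is also excluded, since $\varepsilon^2$ is then no longer a positive power of $\hbar$.

## References

[1] P. Gaspard and S. R. Jain, *Semiclassical theory for many-body Fermionic systems*, arXiv:cond-mat/9609187.

[2] M. Combescure and D. Robert, *Semiclassical results in the linear response theory*, arXiv:math-ph/0211053.

[3] B. Mehlig and K. Richter, Phys. Rev. Lett. **80**, 1936 (1998).

[4] D. M. Brink, A. Dellafiore, and M. Di Toro, Nucl. Phys. A **456**, 205 (1986).

[5] D. Ullmo, T. Nagano, S. Tomsovic, and H. U. Baranger, Phys. Rev. B **63**, 125339 (2001).

[6] N. Benedikter, M. Porta, and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014); N. Benedikter, V. Jakšić, M. Porta, C. Saffirio, and B. Schlein, Commun. Pure Appl. Math. **69**, 2250 (2016).

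[7] N. Benedikter, P. T. Nam, M. Porta, B. Schlein, and R. Seiringer, *Bosonization of fermionic many-body dynamics*, arXiv:2103.08224; M. R. Christiansen, C. Hainzl, and P. T. Nam, Forum Math. Pi **11**, e32 (2023).

[8] D. Robert, *Autour de l'approximation semi-classique* (Birkhäuser, 1987); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999); M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[9] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[10] M. Lewin, P. T. Nam, and N. Rougerie, *Classical field theory limit of many-body quantum Gibbs states in 2D and 3D*, arXiv:1810.08370; A. Deuchert, P. T. Nam, and M. Napiórkowski, *The Gibbs state of the mean-field Bose gas*, arXiv:2501.19396.

[11] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005); H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[12] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

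[13] S. Dyatlov and M. Zworski, Ann. Sci. Éc. Norm. Supér. **49**, 543 (2016).

[14] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971); E. Meinrenken, Rep. Math. Phys. **31**, 279 (1992); M. Combescure, J. Ralston, and D. Robert, Commun. Math. Phys. **202**, 463 (1999).

[15] I. E. Dzyaloshinskii and A. I. Larkin, Sov. Phys. JETP **38**, 202 (1974); P. Kopietz, J. Hermisson, and K. Schönhammer, Phys. Rev. B **52**, 10877 (1995); A. Neumayr and W. Metzner, Phys. Rev. B **58**, 15449 (1998).
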